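# Chekanov–Eliashberg algebras of arbitrary attaching links are computed in jet spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Lambda$ be a link of Legendrian spheres in the boundary of a subcritical Weinstein manifold $X^{2n}$ with $n\ge3$ and $c_1(X)=0$. We show that its Chekanov–Eliashberg algebra can be computed in $t$ copies of $J^1(\mathbb R^{n-1})$, where $t$ is the number of open sets needed to trivialize $TX$. Nothing is assumed about the handles of $X$ or the position of $\Lambda$. If $TX$ is trivial, as it always is in dimensions 6 and 8, the algebra is that of a single closed link in $J^1(\mathbb R^{n-1})$. An example shows that this last conclusion fails in general.

## 1. Introduction

Throughout, $X$ is a connected subcritical Weinstein manifold of dimension $2n\ge6$, with a fixed trivialization of $\det_{\mathbb C}TX$. Let $\Lambda\subset\partial X$ be a link of Legendrian spheres, and let $\mathcal A(\partial X,\Lambda)$ be its Chekanov–Eliashberg DGA over a field $\mathbb F$.

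### Previous results

Ekholm and Ng [EN] treated the case $n=2$. For $n\ge3$, Karlsson [K1, Theorem 1.1] proved that $\mathcal A(\partial X,\Lambda)$ is quasi-isomorphic to a pushout of DGAs computed in 1-jet spaces. Her hypotheses are:

1. the subcritical handles do not pass through one another;
2. there is no handle of index $n-1$;
3. in each handle, $\Lambda$ is a product lying in a 1-jet neighbourhood of the standard Legendrian cylinder, and the rest of $\Lambda$ lies in a Darboux ball;
4. $\mathbb F=\mathbb Z/2$.

Other results go in related directions.

- Harper and Sullivan [HS] decompose the DGA of certain Legendrians that already lie in a jet space.
- Asplund–Ekholm [AE] and Asplund [As] prove pushout and colimit formulas for a given decomposition of a Weinstein manifold, parallel to sectorial descent [GPS2]. Their pieces lie in boundaries of Weinstein cobordisms, which need not be jet spaces.
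- Under hypothesis 2, a finitely generated model exists; see [CDG, Appendix A]. It lives in the contactization of a page of an open book.
- The sheaf-theoretic description in [GPS3] assumes a stable polarization, which does not follow from $c_1=0$.

### New results

Let $t(X)$ be the least number of open sets that cover $X$ and over each of which the complex bundle $TX$ is trivial.

**Theorem A.** *If $t(X)=1$, there is a link of Legendrian spheres $\Lambda'\subset J^1(\mathbb R^{n-1})$, with the same number of components as $\Lambda$, and a quasi-isomorphism*
$$\mathcal A(\partial X,\Lambda)\simeq\mathcal A(J^1(\mathbb R^{n-1}),\Lambda').$$

In general we need Legendrians with boundary, as in [K1]. Let $L\subset J^1(\mathbb R^m)$ be a compact Legendrian with boundary and corners. Fix a regular compatible almost complex structure on $T^*\mathbb R^m$, standard at infinity. Call $L$ *confined* if some neighbourhood of $\partial L$ meets no Reeb chord and no boundary of a holomorphic disc with one positive puncture. Its algebra $\mathcal A(J^1(\mathbb R^m),L)$ is defined by the usual count.

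**Theorem B.** *Let $t=t(X)\ge2$. After an isotopy, $\Lambda$ is a union of compact pieces $\Lambda_1,\dots,\Lambda_t$ whose intersections $\Lambda_I=\bigcap_{i\in I}\Lambda_i$ embed as confined Legendrians in $J^1(\mathbb R^{n-1})$, and*
$$\mathcal A(\partial X,\Lambda)\simeq\operatorname*{colim}_{\emptyset\ne I\subset\{1,\dots,t\}}\mathcal A(J^1(\mathbb R^{n-1}),\Lambda_I).$$
*All maps in the diagram are induced by inclusions of finite sets of Reeb chords.*

These theorems remove all four of Karlsson's hypotheses.

**Corollary.** *We have $t(X)\le\lceil n/4\rceil$, and $t(X)\le2$ if $X$ is homotopy equivalent to a wedge of spheres. Consequently:*

- *In dimensions $2n=6,8$, every attaching link has the DGA of a closed link in $\mathbb R^{2n-1}$, up to quasi-isomorphism.*
- *One pushout of jet-space DGAs suffices whenever $2n\le16$.*
- *One pushout suffices in every dimension under hypothesis 1 alone.*

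Theorem B follows from a chain-level statement, which holds over $\mathbb Z$.

**Theorem C.** *Let $P$ be a connected Weinstein manifold of dimension $2m\ge4$, covered by $t\ge2$ proper open subsets over which $TP$ is trivial. Let $\Lambda\subset P\times\mathbb R$ be any closed Legendrian. After a Liouville homotopy and a Legendrian isotopy, and for a suitable regular almost complex structure, $\Lambda$ is a union of $t$ pieces whose intersections $\Lambda_I$ embed as confined Legendrians in $J^1(\mathbb R^m)$, and*
$$\mathcal A(P\times\mathbb R,\Lambda)=\operatorname*{colim}_I\mathcal A(J^1(\mathbb R^m),\Lambda_I).$$
*The maps are inclusions of generators. The coefficients are $\mathbb Z$ if $\Lambda$ is spin and $\mathbb Z/2$ otherwise.*

The hypothesis of Theorem A cannot be dropped.

**Proposition D.** *Let $X$ be the subcritical part of $T^*\mathbb{OP}^2$ in its three-handle decomposition, and let $\Lambda$ be the attaching sphere. Then $t(X)=2$, and $\mathcal A(\partial X,\Lambda;\mathbb Z/2)$ is not quasi-isomorphic to the DGA of any Legendrian sphere in $J^1(\mathbb R^{15})$.*

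Theorems A and B use the Legendrian surgery isomorphism, which we quote over a field. Theorem C does not use it. The constructions involve h-principles, so we do not claim an algorithm for drawing fronts.

## 2. Conventions and quoted results

Liouville manifolds $(P,\lambda)$ are of finite type. We write $\omega=d\lambda$, $Z$ for the Liouville field and $K$ for the skeleton. The contactization $P\times\mathbb R$ has contact form $\alpha=dz+\lambda$, and $J^1(\mathbb R^m)$ is the contactization of $(\mathbb C^m,\lambda_{st})$.

A *disc* is a holomorphic disc in $P$ whose boundary lifts to $\Lambda$, with one positive puncture $c$ and negative punctures $b_j$. Along the boundary, $z$ jumps up at $c$ and down at each $b_j$. The area is $\ell(c)-\sum\ell(b_j)$, where $\ell$ denotes chord length.

Algebras have one idempotent for each component of $\Lambda$. Pieces of $\Lambda$ inherit these labels, as well as the grading, spin structure and capping data. Our results imply the same statements for the free unital algebras of [K1]. Indeed, quasi-isomorphic semi-free DGAs are homotopy equivalent, and homotopies survive omission of the idempotents.

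We use the following results.

**(Q1)** [EES2] The DGA of a closed Legendrian in $P\times\mathbb R$ is invariant under Legendrian isotopy and change of $J$. Its definition requires that $\Lambda$ be chord generic, that $J$ be integrable and $\Lambda$ real analytic near the double points, and that $J$ be regular. These conditions can be achieved by perturbations supported in any neighbourhood of the double points; regularity is obtained by perturbing near the positive puncture. A Liouville homotopy induces an exact symplectomorphism [CE, Proposition 11.8], so it does not change the DGA.

**(Q2)** [BEE, EL, Ek] Let $W_\Lambda$ be obtained by attaching handles to a Weinstein manifold $W$ along $\Lambda$, and let $C$ be the union of their cocores. Then
$$CW^*(C;W_\Lambda)\simeq\mathcal A(\partial W,\Lambda).$$
The formula also holds when $W$ is stopped [EL, Appendix B; AE]. We need this only for $W=P\times\mathbb C$ stopped at a page $F$. The contact boundary is then $P\times\mathbb R$, and the formula reads
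$$CW^*(C;W_\Lambda,F)\simeq\mathcal A(P\times\mathbb R,\Lambda).$$
See [CDG, Appendix A] for this setting. The disc counts in $P$ and in the symplectization agree by [DR, K2].

**(Q3)** [GPS2, Theorem 1.20 and §11.1] Removing a Weinstein stop $F$ quotients the wrapped Fukaya category by the linking discs. These are the images of the cocores of $F$ under a functor from $\mathcal W(F)$. If $Y'$ is obtained from a Weinstein manifold $Y$ by attaching Weinstein handles, then Viterbo restriction from $Y'$ to $Y$ is the quotient by the new Lagrangian cocores, and it preserves the old cocores.

**(Q4)** Cocores of handles attached along a loose link are zero objects. In dimension 4, the same holds if each component is stabilized. This follows from (Q2), since the DGA of such a link is acyclic [Ch; EES1; BEE, §6.2].

**(Q5)** (Cieliebak; see [CE, §14.4].) Every subcritical Weinstein manifold is deformation equivalent to $P\times\mathbb C$ for some Weinstein manifold $P$.

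## 3. Reduction to a contactization

Give $P\times\mathbb C$ the form $\lambda+\frac12(x\,dy-y\,dx)$. The slice $\{x=1\}$, with $z=y/2$, identifies $P\times\mathbb R$ with the part $\{x>0\}$ of the contact boundary. The part $\{x<0\}$ is another copy of $P\times\mathbb R$.

The following is a form of a theorem of Akbulut and Arikan [AA].

**Lemma 3.1.** *Suppose $K$ is a finite union of isotropic submanifolds. Then every closed Legendrian in $\partial(P\times\mathbb C)$ is isotopic into $\{x>0\}$.*

*Proof.* Let $r$ be the cylindrical coordinate of $P$, extended by zero on $K$. Let $R^2$ be a homogeneous monotone smoothing of $\max(r,x^2+y^2)$. The Hamiltonian $yR$ is homogeneous and satisfies $\partial_y(yR)>0$. It therefore defines a contact vector field transverse to $\{x=0\}$. Its flow gives a contactomorphism $\psi$ taking $\{x\le0\}$ to a compact subset $T$ of $\{x<0\}\cong P\times\mathbb R$.

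A generic Legendrian misses $K\times\{0\}\subset\{x<0\}$. The contact flow of $Z+z\partial_z$, cut off near infinity, then moves it off $T$. Now apply $\psi^{-1}$. ∎

**Lemma 3.2.** *$X$ is deformation equivalent to $P\times\mathbb C$ for a Weinstein manifold $P$ all of whose cocores are zero objects.*

*Proof.* Put $m=n-1\ge2$ and take $P$ from (Q5). It is obtained from a subcritical $P_0$ by attaching $m$-handles along a link $S$. Stabilize each component to obtain a loose link $S'$ that is Legendrian regularly homotopic to $S$ [CE, Chapter 7]. If $m=2$, add one zigzag of each sign instead. Attaching handles along $S'$ gives a manifold $P'$ whose cocores are zero by (Q4).

The manifolds $P\times\mathbb C$ and $P'\times\mathbb C$ arise from $P_0\times\mathbb C$ by attaching subcritical handles along $S$ and $S'$, framed by the factor $\mathbb C$. Since $2(m-1)+1<2m+1$, the regular homotopy perturbs to an isotopy of framed isotropic links in $\partial(P_0\times\mathbb C)$. So the two products are deformation equivalent. ∎

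**Proposition 3.3.** *For $P$ as in Lemma 3.2 and $\Lambda\subset P\times\mathbb R$, we have $\mathcal A(\partial X,\Lambda)\simeq\mathcal A(P\times\mathbb R,\Lambda)$.*

*Proof.* Stop $X_\Lambda$ at a page $F$ in $\{x<0\}$. By (Q3), the linking discs are zero, so removing the stop does not change $CW^*(C)$. Apply both forms of (Q2). ∎

## 4. Proof of Theorem A

We enlarge $X$ to a ball by flexible handles. Enlarging a domain in this way without changing its Floer theory is a familiar device; see [MS, LST].

Regard $X$ as a domain, and trivialize $TX$ compatibly with the given trivialization of its determinant. By the Smale–Hirsch theorem, this trivialization is homotopic to the differential of an immersion $X\to\mathbb R^{2n}$. A generic such immersion is injective on the skeleton, because $2(n-1)<2n$. Shrinking $X$ gives an embedding $X\subset\operatorname{int}B^{2n}$. By homotopy extension, $\omega_X$ extends to a nondegenerate 2-form on $B^{2n}$ homotopic to the standard one.

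The complement $W=B^{2n}\setminus\operatorname{int}X$ is $(n-1)$-connected by general position. Hence the pair $(W,S^{2n-1})$ is $(n-1)$-connected. Since $n-1\le2n-4$, Wall's theorem [Wa, Theorem 3] builds $W$ from $S^{2n-1}$ with handles of index at least $n$. Dually, $W$ is built from $\partial X$ with handles of index at most $n$.

The existence theorem [CE, Theorem 13.1] now gives $W$ a flexible Weinstein structure extending that of $X$. By uniqueness of flexible structures [CE, Chapter 14], $X\cup W$ is Weinstein homotopic to the standard ball.

Attach the elementary cobordisms of $W$ in order. Subcritical attaching spheres miss $\Lambda$ generically. For a loose attaching link, first apply a contact isotopy that shrinks its loose charts towards points outside $\Lambda$, and then perturb the link off $\Lambda$. It is now loose in the complement of $\Lambda$. Thus $\Lambda$ survives as a link $\Lambda'\subset S^{2n-1}$, and $B^{2n}_{\Lambda'}$ is obtained from $X_\Lambda$ by attaching subcritical and loose handles. By (Q2)–(Q4),
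$$\mathcal A(\partial X,\Lambda)\simeq CW^*(C;X_\Lambda)\simeq CW^*(C;B^{2n}_{\Lambda'})\simeq\mathcal A(S^{2n-1},\Lambda').$$
Lemma 3.1 and Proposition 3.3, with $P=\mathbb C^{n-1}$, finish the proof. ∎

## 5. Walls

The following structure is modelled on the sectorial hypersurfaces of [GPS1, GPS2].

A *system of walls* on a Liouville manifold $P^{2m}$ consists of

- $Z$-invariant functions $f_1,\dots,f_t:P\to\mathbb R$ and a number $\delta>0$;
- functions $\sigma_i$ on $N_i=\{|f_i|<\delta\}$ with $Z\sigma_i=\sigma_i$.

Define vector fields on $N_i$ by $\omega(\partial_{\sigma_i},\cdot)=df_i$ and $\omega(\partial_{f_i},\cdot)=-d\sigma_i$. On $N_i\cap N_j$ we require the canonical relations
$$\partial_{f_i}f_j=\delta_{ij},\qquad\partial_{\sigma_i}f_j=0,\qquad\partial_{f_i}\sigma_j=0.$$
We may always decrease $\delta$.

These fields commute. By homogeneity, they are bounded for a cylindrical metric on $\{|f_i|\le\delta'\}$ whenever $\delta'<\delta$. So their flows exist as long as $|f_i|<\delta$, and they give splittings
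$$N_I:=\bigcap_{i\in I}N_i\cong T^*(-\delta,\delta)^I\times Q_I,\qquad\lambda=\sum_{i\in I}\sigma_i\,df_i+\lambda|_{Q_I},\tag{1}$$
where $Q_I=\{f_i=\sigma_i=0\text{ for }i\in I\}$. The formula for $\lambda$ follows from $\lambda(\partial_{\sigma_i})=0$ and $\lambda(\partial_{f_i})=\sigma_i$. Write $f_I=(f_i)_{i\in I}$.

A closed Legendrian $\Lambda\subset P\times\mathbb R$ is *straight* if, after decreasing $\delta$, each $\sigma_i$ vanishes on the part of $\Lambda$ over $N_i$. Then $\partial_{f_i}$ is tangent to $\Lambda$. So this part is the product of $(-\delta,\delta)$ with a Legendrian in $Q_i\times\mathbb R$.

**Lemma 5.1.** *Every closed Legendrian in $P\times\mathbb R$ is isotopic to a straight one.*

*Proof.* Call $\Lambda$ *good* if, for every nonempty $I$, zero is a regular value of $f_I|_\Lambda$ and the projection $\Lambda\cap\{f_I=0\}\to Q_I\times\mathbb R$ is injective. Pairs of points over $\{f_I=0\}$ with the same projection have codimension $2m+1$ in $(P\times\mathbb R)^2$, while $\dim\Lambda^2=2m$. Contact vector fields move distinct points independently. So a generic $\Lambda$ is good.

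Fix $i$ and use the coordinates $(f,\sigma,y,z)$ from (1). Let $\kappa$ be a nondecreasing self-map of $(-\delta,\delta)$ that vanishes on a closed interval around zero, has positive derivative elsewhere, and is the identity near the ends. Put $\kappa_r=(1-r)\mathrm{id}+r\kappa$ for $r\in[0,1]$. Over $N_i$, replace $\Lambda$ by
$$\Lambda^r=\{(f,\kappa_r'(f)\sigma,y,z):(\kappa_r(f),\sigma,y,z)\in\Lambda\}.$$
This set is parametrized by the fibre product $\{(f,x):\kappa_r(f)=f_i(x),\ x\in\Lambda\}$. The fibre product is transversely cut out for every $r$, and $\alpha$ pulls back to zero on it.

The parametrization is an embedding where $\kappa'_r>0$. For $r=1$, over $\{\kappa=0\}$, it is the product of an interval with the projection of $\Lambda\cap\{f_i=0\}$ to $Q_i\times\mathbb R$. This projection is injective by goodness. It is an immersion because $\omega(\partial_\sigma,\cdot)=df$ is nonzero on $T\Lambda$, so $\partial_\sigma\notin T\Lambda$. Thus $\Lambda^r$ is a Legendrian isotopy, and $\Lambda^1$ is straight along the $i$-th wall.

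The coordinates $f_j,\sigma_j$ on $N_j$ are unchanged for $j\ne i$, so straightness along other walls persists. Goodness also persists. If $i\in I$, the slice $\{f_I=0\}$ changes only in $\sigma_i$. If $i\notin I$, use the old condition for $I$ where $\kappa\ne0$, and the old condition for $I\cup\{i\}$ where $\kappa=0$. Now treat the walls one at a time. ∎

Choose a cutoff $\chi:\mathbb R\to[0,1]$ supported in $(-\delta,\delta)$ and equal to 1 near zero. We will use the partition of unity
$$\chi_I=\prod_{i\in I}\chi(f_i)\prod_{j\notin I}(1-\chi(f_j)),\qquad I\subset\{1,\dots,t\}.\tag{2}$$

**Lemma 5.2.** *After decreasing $\delta$, the following hold.*

*(a) There are a metric and a compatible $J$ that are products on every $N_i$, standard on the factor $T^*(-\delta,\delta)$. In particular, $\sigma_i+\sqrt{-1}f_i$ is $J$-holomorphic.*

*(b) Let $S$ be a straight Legendrian and put $Y_i=\partial_{f_i}|_S$. After reparametrizing the $f_i$ away from zero, without changing their signs, there is a strict contact identification of a neighbourhood of $S$ with a neighbourhood of the zero section of $(T^*S\times\mathbb R,\,d\zeta+p\,dq)$ in which $f_i$ is pulled back from $S$ and $\sigma_i=\langle p,Y_i\rangle$.*

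*Proof.* (a) Choose a product metric $g_I$ on each $N_I$, standard on the cotangent factor, where $N_\emptyset=P$. Near $\{f_i=0\}$, only sets $I$ containing $i$ contribute to $\sum\chi_Ig_I$, and their coefficients are pulled back from $Q_i$. So this metric is a product there. Polar decomposition gives $J$.

(b) Identify $T^*S$, using $\omega$, with the normal bundle $J(TS)$ of the Lagrangian immersion $S\to P$, and apply the exponential map. Over $N_i$, this map is the product of the identity of $T^*(-\delta,\delta)$ with the corresponding map for the slice in $Q_i$. Moser's argument, with primitives given by the radial homotopy operator, respects this product.

We obtain a symplectic immersion $\Psi$ near the zero section with $\Psi^*\lambda=p\,dq-dh$ and $h|_S=z|_S$. The required identification is $(q,p,\zeta)\mapsto(\Psi(q,p),\zeta+h(q,p))$. The stated formulas hold near each wall. Finally, replace $f_i$ by $\nu\circ f_i$, where $\nu$ is nondecreasing, is the identity near zero, and is locally constant outside a small interval. Then $f_i$ is pulled back from $S$ on a whole neighbourhood of $S$. ∎

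Let $\varphi_1,\dots,\varphi_t$ be functions on a manifold. Vector fields $Y_i$, defined near $\{\varphi_i=0\}$, are called *dual* to them if $Y_i\varphi_j=\delta_{ij}$ and $[Y_i,Y_j]=0$ near $\{\varphi_i=\varphi_j=0\}$.

**Lemma 5.3.** *Let $\varphi_i$ be functions on the ball $\{|q|\le3\}$ such that zero is a regular value of every $\varphi_I$. Suppose that on $\{|q|\ge3/4\}$ they are pulled back from the sphere, and that dual fields are given on the sphere. Then there are dual fields on the ball that equal the given ones, in polar coordinates, on $\{|q|\ge1\}$.*

*Proof.* Suppose $Y_1,\dots,Y_{l-1}$ have been constructed. By a partition of unity, choose a field $Y$ near $\{\varphi_l=0\}$ that satisfies $Y\varphi_j=\delta_{lj}$ near each $\{\varphi_l=\varphi_j=0\}$ and equals the given field for $|q|\ge1$.

For $I\subset\{1,\dots,l-1\}$, let $Y^I$ be the extension of $Y|_{\{\varphi_I=0\}}$ that is invariant under the flows of the $Y_i$, $i\in I$. Set $Y_l=\sum\chi_IY^I$, using (2) for $\varphi_1,\dots,\varphi_{l-1}$ with small $\delta$. The equations $Y_l\varphi_j=\delta_{lj}$ still hold. Near $\{\varphi_i=0\}$, for $i<l$, every contributing term is $Y_i$-invariant. Finally, $Y_l=Y$ for $|q|\ge1$. ∎

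We now show that every finite open cover is realized by walls, up to homotopy.

**Proposition 5.4.** *Let $P^{2m}$ be Weinstein. Let $g:P\to T$ be a map to a path-connected space covered by proper open subsets $U_1,\dots,U_t$. After a Liouville homotopy of $P$ and a homotopy of $g$, there is a system of walls such that:*

*(a) the sets $\{f_i<0\}$ cover $P$, and $g(\{f_i\le0\})\subset U_i$;*

*(b) the skeleton has a closed filtration $K^0\subset\dots\subset K^m=K$, where $K^j\setminus K^{j-1}$ is a submanifold consisting of finitely many open $j$-cells on which $\lambda$ vanishes;*

*(c) if $m\ge1$, no $m$-cell is contained in any of the sets $\{f_i\le0\}$.*

*Proof.* We use induction on $m$. For $m=0$, take $f_i=-1$ on $g^{-1}(U_i)$ and $f_i=1$ elsewhere.

Let $m\ge1$. By (Q5), $P$ is obtained from some $P_1\times\mathbb C$ by attaching $m$-handles along a link $S$. Apply the inductive hypothesis to $P_1$, and pull the walls and $g$ back to $P_1\times\mathbb C$. By Lemmas 3.1 and 5.1, we may assume that $S$ is straight in the slice $\{x=1\}$. Apply Lemma 5.2(b). Choose a Liouville domain $D\subset P_1\times\mathbb C$ whose boundary contains a neighbourhood of $S$ in this slice. We describe the attachment of one handle.

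*Step 1: the handle.* For a vector field $V$ on $\mathbb R^m$, put $\lambda_V=p\,dq-d\langle p,V\rangle$ on $T^*\mathbb R^m$. Its Liouville field $Z_V$ is $p\partial_p$ plus the cotangent lift of $V$. The standard Weinstein handle corresponds to $V=-q$.

Write $q=3e^{-s}\theta$ with $\theta\in S^{m-1}$. Write the momenta conjugate to $(\theta,s)$ as $(e^sp_\theta,-e^s\zeta)$. For $V=-q$ we then have
$$\lambda_V=e^s(d\zeta+p_\theta\,d\theta).$$
This identifies the backward Liouville flow of a neighbourhood of $S$ with a region over $\{|q|\ge3\}$. In that region, $f_i=f_i(\theta)$ and $\sigma_i=\langle p,Y_i(\theta)\rangle$. Attach $\{|q|\le3,\ |p|\le\eta\}$ to $D$ and round the corner. Call the result $D'$.

Now change $V$ to $-v(|q|)q/|q|$. Here $v$ is nondecreasing, vanishes exactly on $[0,1]$, and satisfies $v(r)=r$ for $r\ge2$. The matrix $-DV$ is positive semidefinite, so
$$Z_V|p|^2\ge2|p|^2.$$
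The same holds along the linear homotopy from $V=-q$. Hence this change is a Liouville homotopy on $D'$. The inequality also shows that the new skeleton consists of the old one and one open $m$-cell, namely $\{p=0\}$ together with the backward flow of the attaching sphere. This gives (b).

*Step 2: extending $g$.* Extend $g$ over $D'$ in the prescribed homotopy class. After a homotopy relative to $D$, its restriction to the core $\{p=0\}$ is independent of $|q|$ for $|q|\ge1/2$. Since $T$ is path connected, we can also make the image of the core meet the complement of every $U_i$. Let $O_i$ be the preimage of $U_i$ in the core.

*Step 3: extending the walls.* Let $\rho$ be a cutoff equal to 1 on $\{|q|\le1/2\}$ and to 0 on $\{|q|\ge0.6\}$. Choose functions $b_i\ge0$, supported in $O_i\cap\{|q|<3/4\}$, with $\sum b_i>0$ on $\{|q|\le0.6\}$. For a large constant $M$, put
$$\varphi_i=(1-\rho)f_i(\theta)+\rho-Mb_i.$$
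The sets $\{\varphi_i<0\}$ cover the core, and $\{\varphi_i\le0\}\subset O_i$. These properties survive a small perturbation in $\{|q|<3/4\}$ that makes zero a regular value of every $\varphi_I$.

Extend the $Y_i$ by Lemma 5.3. On the handle, define
$$f_i=\varphi_i(q),\qquad\sigma_i=\langle p,Y_i(q)\rangle.$$
The canonical relations hold because the $Y_i$ are dual to the $\varphi_i$. The field $V$ is radial and vanishes for $|q|\le1$, so $V\varphi_i=0$ and $[V,Y_i]=0$. Thus $Z_Vf_i=0$ and $Z_V\sigma_i=\sigma_i$.

For small $\eta$, property (a) holds on $D'$. Property (c) follows from Step 2. Extend $f_i$ and $\sigma_i$ to the completion by homogeneity, and extend $g$ constantly along Liouville trajectories. ∎

## 6. Charts

Let $P$ be as in Theorem C. Apply Proposition 5.4 to the identity map and the given cover. Then $TP$ is trivial near each compact set $A_i=K\cap\{f_i\le0\}$. If $\det TP$ has been trivialized, we choose these trivializations compatibly, so the charts below preserve gradings.

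**Lemma 6.1.** *A neighbourhood of $A_i$ has a symplectic embedding $\iota_i$ into $\mathbb C^m$ such that $\lambda-\iota_i^*\lambda_{st}$ is exact and $d\iota_i$ is homotopic to the chosen trivialization.*

*Proof.* Write $A=A_i$ and let $\tau$ be the trivialization. We first construct an immersion, cell by cell.

Suppose $\iota$ and $h$ are defined near $A\cap K^{j-1}$, with $\lambda=\iota^*\lambda_{st}+dh$ and $d\iota=\tau$. On a $j$-cell $e$ we have $\lambda|_e=0$. So $(\iota,h)|_e$ is an isotropic immersion into $\mathbb C^m\times\mathbb R$ where it is defined, and the remaining part of $A\cap e$ is compact. Gromov's relative h-principle for isotropic immersions [EM, Chapter 16] extends it to a neighbourhood of $A\cap e$ in $e$, in the formal class of $\tau|_{Te}$. After a homotopy of $\tau$, the relative isotropic neighbourhood theorem extends $\iota$ and $h$ to a neighbourhood in $P$. This completes the induction.

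It remains to make $\iota$ injective on $A$. Fix a compact neighbourhood $U$ of $A$ in the domain of $\iota$. After precomposing with a generic small Hamiltonian diffeomorphism, all double points of $\iota|_K$ are transverse intersections of cells. By dimension, they involve only $m$-cells. These cells are open in $K$ and $\iota$ is locally injective, so $\iota|_{K\cap U}$ has finitely many double points. Let $\Sigma$ be the set of their preimages in $K\cap\operatorname{int}U$.

For an $m$-cell $e$, no component of $e\cap\operatorname{int}U$ lies in $A$. Such a component would be open and closed in $e$, contradicting Proposition 5.4(c). Since $m\ge2$, a compactly supported isotopy of these components moves $\Sigma$ off $A$. Extend it to a Hamiltonian diffeomorphism $\psi$ that is supported in $\operatorname{int}U$ and preserves $K$. Then $\iota\circ\psi^{-1}$ is injective on $A$, and hence is an embedding near $A$. ∎

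## 7. Discs do not cross the walls

We now tilt $\Lambda$ near the walls. This plays the role of dipping in [Sa, K1]. Confinement will follow from an area estimate, without using flow trees.

### Choices

Make the following choices in order.

**1.** Straighten $\Lambda$ and take $J$ from Lemma 5.2(a). Choose $a\in(0,\delta/2)$ and a Liouville domain $D\supset K$ so small that each
$$\Omega_i=D\cap\{f_i\le a\}$$
lies in the domain of $\iota_i$. Make $J$ cylindrical at infinity without changing it near $D$.

**2.** Identify a neighbourhood of $\Omega_i$ with its image in $\mathbb C^m$. Extend $J$ from there to a compatible structure on $\mathbb C^m$ that is standard at infinity. Extend $\lambda$ to a form $\lambda_{st}+dh_i$ with $h_i$ compactly supported. Call the result $M_i$. A shear identifies its contactization with $J^1(\mathbb R^m)$.

**3.** Fix a smaller Liouville domain $D_0\subset\operatorname{int}D$. The monotonicity lemma gives $\hbar>0$ with the following properties:

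- a disc in $P$ with boundary in $D_0$ that meets $\partial D$ has area at least $\hbar$;
- a disc in $M_i$ with boundary in $D_0\cap\Omega_i$ that meets $\partial D\cap\Omega_i$ has area at least $\hbar$.

These bounds persist if $J$ is changed inside $D_0$. Use the backward flow of $Z+z\partial_z$ to move $\Lambda$ into $\operatorname{int}D_0\times(-\hbar/2,\hbar/2)$. It remains straight.

**4.** Choose $\beta:\mathbb R\to\mathbb R$ such that $\beta'=1$ on $[0,a]$ and $\beta'$ is supported in $(-\delta,\delta)$. Put
$$G=\sum_i\beta(f_i),\qquad\Xi=G\,(Z+z\partial_z)-z\sum_i\beta'(f_i)\,\partial_{\sigma_i}.$$
Then $\alpha(\Xi)=Gz$ and $d\alpha(\Xi,\cdot)=G\lambda-z\,dG$. So $\mathcal L_\Xi\alpha=G\alpha$, and $\Xi$ is a contact vector field. Over $N_i$, its flow satisfies
$$\dot f_i=0,\qquad\dot z=Gz,\qquad\dot\sigma_i=G\sigma_i-\beta'(f_i)z.$$
Let $\Lambda^\varepsilon$ be the image of $\Lambda$ at a small time $\varepsilon>0$. These equations give
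$$\sigma_i=-\varepsilon z\quad\text{on }\Lambda^\varepsilon\text{ over the band }\{0\le f_i\le a\}.\tag{3}$$
Two points of $\Lambda^\varepsilon$ over a band with the same projection therefore coincide. So no Reeb chord lies over a band.

**5.** Make the small perturbations of $\Lambda^\varepsilon$ and $J$ required by (Q1), supported in $\operatorname{int}D_0$ and away from all bands. Make the same change of $J$ on $\Omega_i\subset M_i$. Call the resulting Legendrian $\Lambda$ again, and set
$$\Lambda_i=\Lambda\cap\{f_i\le a\}.$$

### The estimate

**Proposition 7.1.** *Let $\varepsilon$ be sufficiently small. Let $u$ be a disc in $P$ with boundary on $\Lambda$, or a disc in $M_i$ with boundary on $\Lambda_i$. If its positive puncture lies in $\{f_i<0\}$, then its image lies in $D\cap\{f_i<a/2\}$.*

*Proof.* Write $f=f_i$ and $\sigma=\sigma_i$. Lengths are measured in the metric $\omega(\cdot,J\cdot)$ from choice 1, which is unchanged on the bands. The constants below do not depend on $u$, on $\varepsilon$, or on the perturbation in choice 5.

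The area of $u$ is less than $\hbar$, so $u$ misses $\partial D\cap\Omega_i$.

*Cutting the disc.* Call $s\in(0,a)$ regular if it is a regular value of $f\circ u$ on $u^{-1}(\Omega_i)$ and of its restriction to the boundary. No puncture maps to the band, so the regular values form an open set of full measure.

For regular $s$, the set $u^{-1}(D\cap\{f=s\})$ is a compact 1-manifold. The function $w=(\sigma+\sqrt{-1}f)\circ u$ is a local holomorphic coordinate along it. Hence $\sigma$ is strictly monotone on each component, and all components are arcs.

Cut the domain along these arcs, and let $\Delta_s$ be the piece containing the positive puncture. It maps into $D\cap\{f\le s\}$. The arcs $\gamma_k$ bounding $\Delta_s$ cut off disjoint subdiscs $\Delta'_k$. Define

- $L_k$, the length of $u(\gamma_k)$;
- $H_k>0$, the variation of $\sigma$ along $u(\gamma_k)$;
- $E_k>0$, the area of $u|_{\Delta'_k}$ plus the lengths of the chords at the punctures of $\Delta'_k$.

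Let $L(s)$, $H(s)$ and $E(s)$ be the sums over $k$. The piece $\Delta_s$ grows with $s$, so $E$ is nonincreasing. Also $E<\hbar$. It suffices to show that $E(s)=0$ for some regular $s<a/2$.

*Stokes' theorem.* Orient $\gamma_k$ as part of $\partial\Delta'_k$. Near $\gamma_k$, the coordinate $w$ maps $\Delta'_k$ into $\{\operatorname{Im}w\ge s\}$, so $\sigma$ increases along $\gamma_k$. Let $x$ and $x'$ be the lifts to $\Lambda^\varepsilon$ of its initial and final points. By (3),
$$z(x)-z(x')=H_k/\varepsilon.$$
On the rest of $\partial\Delta'_k$ we have $\lambda=-dz$, and all punctures are negative. Stokes' theorem gives
$$E_k+\frac{H_k}{\varepsilon}=\int_{\gamma_k}u^*\lambda\le C_1L_k,\qquad C_1=\sup_D|\lambda|.\tag{4}$$

*An isoperimetric bound.* By (4), the distance from $x$ to $x'$ in $P\times\mathbb R$ is at most $(1+C_1)L_k$. The Legendrians $\Lambda^\varepsilon$, including $\varepsilon=0$, form a compact family of embedded submanifolds. So there is $L_0>0$ such that, if $L_k<L_0$, a path in $\Lambda^\varepsilon$ of length at most $2(1+C_1)L_k$ joins $x'$ to $x$.

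The projection of this path closes $u(\gamma_k)$ to a short loop in $P$. By (4), the integral of $\lambda$ over this loop is exactly $E_k$. After decreasing $L_0$, the local isoperimetric inequality gives $E_k\le\mathrm{const}\cdot L_k^2$. If $L_k\ge L_0$, then (4) gives $E_k\le C_1L_k^2/L_0$. Summing over $k$, we obtain
$$\sqrt E\le C_2L.\tag{5}$$

*A differential inequality.* In the coordinate $w$, the area form is $|\partial_\sigma u|^2\,d\sigma\wedge df$. At a regular value, therefore,
$$-E'(s)=\sum_k\int_{\gamma_k}|\partial_\sigma u|^2\,d\sigma.$$
The Cauchy–Schwarz inequality gives $L^2\le H\cdot(-E')$, and (4) gives $H\le C_1\varepsilon L$. Hence $L\le C_1\varepsilon(-E')$. Together with (5), this yields
$$-\big(\sqrt E\big)'\ge\frac1{2C_1C_2\varepsilon}\qquad\text{at regular values where }E>0.$$

Suppose $E(s)>0$ for a regular $s\in(a/4,a/2)$. Since $E$ is monotone, we may integrate this inequality over $(0,a/4)$. We get
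$$\sqrt\hbar\ge\frac a{8C_1C_2\varepsilon},$$
which is false for small $\varepsilon$. ∎

## 8. Conclusion of the proofs

**Proof of Theorem C.** Let $\mathcal C_i$ be the set of Reeb chords over $\{f_i<0\}$, and put $\mathcal C_I=\bigcap_{i\in I}\mathcal C_i$. By Proposition 5.4(a), every chord lies in some $\mathcal C_i$. No chord lies over a band, so $\mathcal C_I$ is exactly the set of chords of $\Lambda_I$.

Place $\Lambda_I$ in $M_i\times\mathbb R\cong J^1(\mathbb R^m)$ for some $i\in I$. By Proposition 7.1, a disc in $P$ with positive puncture in $\mathcal C_I$ lies in $D\cap\{f_j<a/2\text{ for all }j\in I\}$. It is therefore a disc in $M_i$ with boundary on $\Lambda_I$, and its negative punctures lie in $\mathcal C_I$. Conversely, the same proposition shows that every disc in $M_i$ with boundary on $\Lambda_I$ lies in the interior of $\Omega_i$, and so is a disc in $P$.

Thus $\Lambda_I$ is confined and the two moduli spaces coincide. They have the same linearized operators, spin structures and capping data, so regularity and signs agree. Hence $\mathcal A(J^1(\mathbb R^m),\Lambda_I)$ is the sub-DGA of $\mathcal A(P\times\mathbb R,\Lambda)$ generated by $\mathcal C_I$.

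A DGA map out of $\mathcal A(P\times\mathbb R,\Lambda)$ is an assignment on $\bigcup\mathcal C_i$ that respects the differential of each generator. This is the same as a compatible family of maps out of these sub-DGAs. So $\mathcal A(P\times\mathbb R,\Lambda)$ is their colimit. ∎

**Proof of Theorem B.** By Section 3, we may assume that $X=P\times\mathbb C$, that $\Lambda\subset P\times\mathbb R$, and that $\mathcal A(\partial X,\Lambda)\simeq\mathcal A(P\times\mathbb R,\Lambda)$. Restrict a trivializing cover of $X$ by $t$ sets to $P\times\{0\}$. Its members are proper subsets, because $TX$ is nontrivial. Over each member, $TP$ is stably trivial. A stably trivial complex bundle of rank $m$ over a complex of dimension at most $2m$ is trivial. Apply Theorem C. ∎

**Proof of the Corollary.** The space $X$ is homotopy equivalent to a simplicial complex of dimension at most $n-1$. Divide $\{0,\dots,n-1\}$ into $\lceil n/4\rceil$ groups of at most four numbers. For each group, the barycentres of simplices of those dimensions span a subcomplex of the barycentric subdivision of dimension at most 3. The open stars of these subcomplexes cover the complex and deformation retract onto them. Every $SU(n)$-bundle over a 3-complex is trivial, so $t(X)\le\lceil n/4\rceil$.

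A wedge of spheres is covered by two open sets with contractible components. Under hypothesis 1, $X$ is homotopy equivalent to such a wedge. Finally, for $t=2$ the colimit in Theorem B is a pushout. ∎

**Proof of Proposition D.** The three handles have indices 0, 8 and 16. So $X\simeq S^8$, $c_1(X)=0$ and $t(X)\le2$. The cocore is a cotangent fibre. With $\mathbb F=\mathbb Z/2$, (Q2) and [Ab] give
$$\mathcal A(\partial X,\Lambda)\simeq C_*(\Omega\,\mathbb{OP}^2;\mathbb F).$$

Suppose a Legendrian sphere $\Lambda'\subset J^1(\mathbb R^{15})$ has a quasi-isomorphic DGA $\mathcal A'$. Since $\mathcal A'$ is semi-free, it inherits an augmentation, for which
$$\operatorname{Tor}^{\mathcal A'}(\mathbb F,\mathbb F)\cong H_*(\mathbb{OP}^2;\mathbb F).$$
This space has dimension 3. For a semi-free DGA, it is the direct sum of $\mathbb F$ and the shifted linearized homology. So the linearized homology has dimension 2, and $\Lambda'$ has an even number of Reeb chords.

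This contradicts a classical parity constraint; compare [Au]. By the Whitney–Smale classification, an immersion $S^{15}\to\mathbb R^{30}$ with an even number of transverse double points is regularly homotopic to the standard embedding. Its normal bundle is therefore trivial. But the normal bundle of the Lagrangian projection of $\Lambda'$ is $TS^{15}$, which is nontrivial.

So $\Lambda'$ does not exist. Theorem A then shows that $t(X)\ne1$. ∎
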